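\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{noitemsep,label=(\roman*)}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}\ }

\title{A necessary and sufficient condition for identifiability of the lookdown in finite neutral genealogy models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ordered lookdown of Donnelly and Kurtz ranks the individuals of a neutral population in a way that anticipates their reproductive success. Foxall and Labossi\`ere asked when the ranks can be recovered from the unlabelled genealogy, and settled the question for the lowest rank. We settle it for all ranks and for arbitrary litter sizes. The coalescent time scale is replaced by a one-parameter family of deterministic time scales, one for each rate at which a clade might grow. If all of them diverge, the genealogy determines the rank of every individual whose clade survives. Otherwise the probability of guessing these ranks tends to zero, and the failure already occurs at rank two. The main tool is a Seneta--Heyde theorem for clades, which needs no moment or regularity condition and lists all their deterministic growth rates. We also prove the conjecture of Foxall and Labossi\`ere on the conditional law of the ranks, construct an identifiable model in which every lineage survives, and show that identifiability, unlike takeover, is not equivalent to the divergence of any series in which each generation contributes its own term.
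\end{abstract}

\noindent\textbf{Keywords:} neutral model; lookdown representation; identifiability; Seneta--Heyde norming; size-biased ordering; Eve property.\\
\textbf{MSC:} 60K35; 60J80; 92D25.

\section{Introduction}

In a neutral population, no individual is more likely than another to have a large family. Nevertheless, each generation can be ranked so that the ranks predict the sizes of families arbitrarily far into the future. This ranking is the ordered lookdown of Donnelly and Kurtz \cite{DK99}. There is no contradiction, because the ranks are uniformly distributed given the past, and what they carry is information about the future. We ask whether they carry anything else. Can an observer who is shown the whole unlabelled genealogy say which rank each individual had?

We work in the setting of Foxall and Labossi\`ere \cite{FL}. The list of litter sizes in each generation is fixed and arbitrary, and litters are assigned to parents at random. Models with random litter sizes reduce to this one by conditioning. In \cite{FL} the property above is called \emph{identifiability}, and is given as the motivation for that work. Two results are proved there:
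\begin{enumerate}
\item the individuals of rank $1$ are identifiable if and only if \emph{takeover} occurs, meaning that in each generation one clade has limiting frequency $1$, and this happens if and only if the coalescent time scale diverges;
\item all ranks are identifiable if there is only one infinite lineage and at most one death per generation.
\end{enumerate}
These results leave open the ranks $2,3,\dots$ when one lineage takes over but others survive. Foxall and Labossi\`ere conjectured a formula for the conditional law of the ranks. They also asked whether there can be several surviving lineages such that, of any two, one is negligible compared with the other.

The coalescent time scale cannot decide these questions. It describes the population as a whole, and after a takeover all the remaining competition takes place in a vanishing fraction of the population. Our analysis rests on three other objects:
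\begin{itemize}[noitemsep]
\item a \emph{tie}, which is a pair of surviving clades whose sizes have a finite, positive limiting ratio;
\item a \emph{gauge}, which is a deterministic sequence $(\lambda_n)$ obtained by inverting the generating functions of the litter sizes, with $1/\lambda_n$ serving as a candidate for the size of a clade; and
\item the \emph{time scale of a gauge}, which measures how much genetic drift occurs inside a clade of that size.
\end{itemize}

\head{Main results} Apart from the assumption that the population is unbounded, nothing is required of the litter sizes.
\begin{enumerate}
\item \emph{Identifiability.} The ranks of the surviving individuals are identifiable if and only if the time scale of every gauge diverges. An equivalent condition is that a single explicit integral tends to $0$. When the condition fails, rank $2$ is not identifiable, and the probability of guessing the ranks of all survivors in generation $n$ tends to $0$. See Theorem \ref{thm:ident}, and Corollary \ref{cor:all} for the whole lookdown.
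\item \emph{Ranks.} The conjecture of \cite{FL} is true, which gives a formula for the identification probability in every model. See Theorem \ref{thm:ranks}.
\item \emph{Growth of clades.} A gauge gives the exact order of growth of some clade if and only if its time scale converges. Up to constants there are only countably many such growth rates, and they account for all ties. See Theorem \ref{thm:growth}.
\item \emph{Asynchronous models.} There is an identifiable model without deaths, which answers the question of \cite{FL}. No test of the form $\sum_n\phi_n(k_n)=\infty$, where $k_n$ lists the litter sizes in generation $n$, can decide identifiability. See Theorem \ref{thm:asyn}.
\end{enumerate}

\subsection{Earlier work}

\head{Lookdowns and Eves} For Galton--Watson trees, identification of the spine was studied by Arratia, Goldstein and Kochman \cite{AGK}. For infinite populations, Labb\'e \cite{Lab1,Lab2} recovered the lookdown from a $\Lambda$-Fleming--Viot process or a continuous-state branching process, provided there is an infinite sequence of \emph{Eves}, each dominating all later ones. Duquesne and Labb\'e \cite{DL} determined when a continuous-state branching process has an Eve. Absence of ties is the finite-population form of this property. Those works treat time-homogeneous models. Scaling limits of trees with prescribed litter sizes were obtained by Blanc-Renaudie and Kammerer \cite{BK}.

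\head{Norming of branching processes} Norming by inverse iterates of a generating function is due to Seneta \cite{Sen}, and the associated exponential martingale to Heyde \cite{Hey}. For Galton--Watson processes with infinite mean, Schuh and Barbour \cite{SB} divided the starting points of the iteration into regular and irregular ones. Our divergent and convergent gauges are modelled on that distinction, whose random environment version appears in \cite{HZ}. In a varying environment a branching process can have several rates of growth \cite{MS,DS}; see also Cohn \cite{Cohn} on the limit laws.

\head{The method} The theory just described relies on the independence of different clades. Here clades compete for a fixed supply of litters, and Heyde's martingale is no longer a martingale. Two observations take its place. First, the same process is a supermartingale, while its square is a submartingale as long as the clade is rare. Second, clades are negatively dependent, so two of them can stay comparable only if each stays near a deterministic sequence. Together these turn a tie into a gauge.

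\subsection{Organization of the article}

Section \ref{sec:prelim} defines the model, the lookdown and gauges, and Section \ref{sec:main} states the results. Section \ref{sec:ranks} finds the law of the ranks. Section \ref{sec:mart} develops the martingale estimates, which are applied to the growth of clades in Section \ref{sec:growth} and to identifiability in Section \ref{sec:ident}. Section \ref{sec:asyn} treats the examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Neutral models}\label{sec:model}

For each $n\ge0$, fix a list $k_n$ of $X_n\ge1$ non-negative integers whose sum is $X_{n+1}$. We assume throughout that $\sup_nX_n=\infty$. (In a bounded population, either all litters eventually have size $1$, or there is a unique infinite lineage by \cite[Section 3.2]{FL}.)

Generation $n$ is a set $V_n$ of $X_n$ vertices. Independently for each $n$, let $\E_n$ assign to each vertex of $V_{n+1}$ a parent in $V_n$, uniformly among the assignments whose litter sizes are a rearrangement of $k_n$. This is the completely neutral model of \cite{FL}. It is shown there that every forward or backward neutral model with litter sizes $(k_n)$ has the same unlabelled genealogy, in distribution. Let $\F_m=\sigma(\E_j\colon j<m)$ and $\F=\sigma(\E_j\colon j\ge0)$.

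\head{Clades} The clade of a set $A\subset V_n$ consists of $A$ and its descendants. For $m\ge n$, let $X_m(A)$ be its size in generation $m$, and let $x_m(A)=X_m(A)/X_m$ be its frequency. Its extinction time is $\tau(A)=\inf\{m\colon X_m(A)=0\}$, and $A$ \emph{survives} if $\tau(A)=\infty$. We write $v$ for $\{v\}$. Given $\F_m$, the litter sizes of the vertices of $V_m$ are a uniform rearrangement of $k_m$. In particular, the sizes of disjoint clades together form a Markov chain.

\begin{lemma}\label{lem:ratio}
If $A,B\subset V_n$ are disjoint and $A$ is non-empty, then $X_m(A)/X_m(A\cup B)$ converges almost surely on the event that $A\cup B$ survives.
\end{lemma}

\begin{proof}
Freeze the ratio at its last value if $A\cup B$ dies out. Given $\F_m$ and the multiset of litter sizes in the clade of $A\cup B$, these sizes are assigned uniformly within that clade. So the ratio is a bounded martingale.
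\end{proof}

Thus the limiting frequency $x(v)=\lim_mx_m(v)$ exists. If $u,v\in V_n$ both survive, their relative frequency $\lim_mX_m(u)/X_m(v)\in[0,\infty]$ also exists.

\begin{definition}
Distinct vertices $u,v\in V_n$ are \emph{tied} if both survive and their relative frequency is in $(0,\infty)$.
\end{definition}

\subsection{The ordered lookdown and identification probability}

The ordered lookdown \cite{DK99,FL} is built as follows. Independently for each $n$, choose a uniform partition of $\{1,\dots,X_{n+1}\}$ whose block sizes are the non-zero entries of $k_n$. The block with the $i$th smallest minimum is the litter of individual $i$ in generation $n$. Then scramble the graph, by identifying $V_n$ with $\{1,\dots,X_n\}$ through independent uniform bijections $r_n\colon V_n\to\{1,\dots,X_n\}$. The scrambled graph has the law described in Section \ref{sec:model}; this is checked in Section \ref{sec:ranks}. We call $r_n(v)$ the \emph{rank} of $v$.

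The observer sees $\F$ but not the ranks. Following \cite{FL}, the identification probability of generation $n$ is the success probability of the best guess,
\[
\rho_n=\ev\Big[\max_r\pr(r_n=r\mid\F)\Big].
\]
Define $\rho_n^\infty$ in the same way, with $r_n$ restricted to the surviving vertices of $V_n$. The lookdown is \emph{identifiable} if $\rho_n=1$ for every $n$, that is, if the ranks are almost surely a function of the genealogy.

\subsection{Gauges and their time scales}\label{sec:gauge}

Let $\xi_n$ be a uniformly chosen entry of $k_n$, and put
\[
g_n(y)=\ev[y^{\xi_n}],\qquad f_n(\lambda)=-\log g_n(e^{-\lambda}).
\]
Each $f_n$ is continuous, strictly increasing and concave on $[0,\infty)$, with $f_n(0)=0$ and $f_n(\lambda)\le\lambda\,\ev[\xi_n]$.

\begin{definition}
A \emph{gauge} is a bounded sequence $\lambda=(\lambda_n)_{n\ge0}$ of positive numbers such that $\lambda_n=f_n(\lambda_{n+1})$ for all $n$. Its \emph{time scale} has increments and total length
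\[
s_n^\lambda=\frac{\var(e^{-\lambda_{n+1}\xi_n})}{\lambda_n},\qquad t^\lambda_\infty=\sum_{n\ge0}s_n^\lambda.
\]
The gauge is \emph{convergent} if $t^\lambda_\infty<\infty$ and \emph{divergent} otherwise.
\end{definition}

A gauge is determined by $\lambda_0$, so the gauges form a one-parameter family, which may be empty. To see the connection with coalescence, let
\begin{equation}\label{eq:sigma}
\sigma_n=\frac{X_n\var(\xi_n)}{X_{n+1}^2}=\frac{\sum_ik_n(i)^2}{X_{n+1}^2}-\frac1{X_n}.
\end{equation}
If $s_n$ is the probability that two distinct vertices of $V_{n+1}$ are siblings, then $\sigma_n=s_n(1-1/X_{n+1})+1/X_{n+1}-1/X_n$. So $\sum_n\sigma_n$ is essentially the coalescent time scale $\sum_ns_n$ of \cite{FL}. Setting $\lambda_n=1/X_n$ and linearizing the exponential in $s_n^\lambda$ gives $\sigma_n$. One may therefore think of $s_n^\lambda$ as the coalescence rate in a clade of size $1/\lambda_n$, although we will not use this interpretation.

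Finally, let $G_m=g_0\circ\dots\circ g_{m-1}$ and
\begin{equation}\label{eq:D}
D_m=\int_0^1G_m'(y)^2\,y\log(1/y)\,dy.
\end{equation}
Gauges, their time scales and $D_m$ make sense for any sequence of offspring laws with $\pr(\xi_n>0)>0$.

\section{Main results}\label{sec:main}

\subsection{Identifiability}

Our main theorem decides from the litter sizes whether the surviving lineages can be ranked.

\begin{theorem}[Identifiability]\label{thm:ident}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\rho_n^\infty=1$ for every $n$.
\item Almost surely, there are no ties.
\item Almost surely, no vertex of rank $2$ is tied with another vertex.
\item Every gauge is divergent.
\item $D_m\to0$ as $m\to\infty$.
\end{enumerate}
If these conditions fail, then ties occur almost surely and $\rho_n^\infty\downarrow0$ as $n\to\infty$.
\end{theorem}

Condition (c) says that the first two ranks decide the matter for all the survivors. The first rank alone does not, as an example in Section \ref{sec:asynres} shows. For the vertices that do not survive, the only obstruction is simultaneous deaths.

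\begin{corollary}\label{cor:all}
The lookdown is identifiable if and only if every gauge is divergent and no $k_n$ has more than one zero entry.
\end{corollary}

\subsection{Ranks}

The next result is the conjecture in \cite[Section 3.3]{FL}. For a fixed $n$ and for $n<j\le\infty$, let $C_j=\{v\in V_n\colon\tau(v)=j\}$.

\begin{theorem}[Ranks]\label{thm:ranks}
Vertices of $V_n$ with later extinction times have lower ranks. Conditioned on $\F$, the orders induced by $r_n$ on the different sets $C_j$ are independent, and the order on $C_j$ is $(w_1,\dots,w_\ell)$ with probability
\begin{equation}\label{eq:sb}
\prod_{i=1}^\ell\frac{X_{j-1}(w_i)}{X_{j-1}(w_i)+\dots+X_{j-1}(w_\ell)}.
\end{equation}
For $j=\infty$, each factor is understood as its limit.
\end{theorem}

The product of the numerators in \eqref{eq:sb} does not depend on the order, and every denominator is smallest when the sizes are decreasing. Hence $\rho_n$ is the expected product of \eqref{eq:sb} over $j$, with each $C_j$ listed in decreasing order of size (of relative frequency, for $j=\infty$).

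\subsection{Growth of clades}

Theorem \ref{thm:ident} comes from the following analogue of the Seneta--Heyde theorem. For a gauge $\lambda$, write
\[
W_\lambda(A)=\lim_{m\to\infty}\lambda_mX_m(A)\in[0,\infty],
\]
and say that $\lambda$ \emph{norms} $A$ if $0<W_\lambda(A)<\infty$.

\begin{theorem}[Growth of clades]\label{thm:growth}
For every gauge $\lambda$ and every vertex $v$, the limit $W_\lambda(v)$ exists almost surely.
\begin{enumerate}
\item If $\lambda$ is divergent, then almost surely it norms no vertex.
\item If $\lambda$ is convergent, then almost surely, for every $N$, some generation contains $N$ vertices normed by $\lambda$.
\end{enumerate}
Moreover, there is a deterministic, countable, possibly empty set $\G$ of convergent gauges with the following properties.
\begin{enumerate}[start=3]
\item Almost surely, two vertices of the same generation are tied if and only if some $\lambda\in\G$ norms both.
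\item If $(c_m)$ is deterministic and $X_m(v)/c_m$ has a limit in $(0,\infty)$ with positive probability, then $c_m$ is asymptotic to a constant multiple of $X_m$, or of $1/\lambda_m$ for some $\lambda\in\G$.
\end{enumerate}
\end{theorem}

The same proof applies to branching processes, and this is the source of condition (e).

\begin{proposition}\label{prop:bp}
Let $(Z_m)$ be a branching process with $Z_0=1$ and arbitrary offspring laws $(\xi_n)$ such that $\pr(\xi_n>0)>0$. Then $\lim_mD_m$ exists, and the following are equivalent:
\begin{enumerate}
\item for some deterministic $(c_m)$, the ratio $Z_m/c_m$ has a limit in $(0,\infty)$ with positive probability;
\item $\lim_mD_m>0$;
\item there is a convergent gauge.
\end{enumerate}
\end{proposition}

So the survivors of a neutral model can be ranked exactly when the branching process with the empirical litter size distributions has no Seneta--Heyde norming.

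\subsection{Asynchronous models}\label{sec:asynres}

A model is asynchronous if, in each generation, at most one litter has size different from $1$. The following family without deaths shows the possible behaviours. Choose integers $0\le i(N)\le N$ for $N\ge1$, and let $X_0=2$. Stage $N$ starts with $2^N$ individuals and lasts $2^N$ generations. In each of its first $2^{N-i(N)}$ generations, one individual has $1+2^{i(N)}$ children. All other litters have size $1$. We call this the \emph{dyadic model} with profile $i$.

\begin{theorem}\label{thm:asyn}\
\begin{enumerate}
\item If $i(N)\le N/2$ for all $N$, or if $i(N)>N/2$ for all $N$, then the lookdown of the dyadic model is not identifiable.
\item If $i(N)=2(N-2^k)$ for $2^k\le N<2^{k+1}$, $k\ge0$, then the lookdown is identifiable. Every vertex survives, and almost surely every relative frequency is $0$ or $\infty$.
\item There are no functions $\phi_n\ge0$ such that the lookdown of every model is identifiable if and only if $\sum_n\phi_n(k_n)=\infty$.
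\end{enumerate}
\end{theorem}

Part (ii) answers the question at the end of \cite[Section 3.3]{FL}. For $i(N)=N$ we have $\sum_n\sigma_n=\infty$, so takeover occurs although the lookdown is not identifiable. Part (iii) explains why the criterion in Theorem \ref{thm:ident} combines information from different generations, whereas the takeover criterion does not need to.

\section{Ranks}\label{sec:ranks}

\begin{proof}[Proof of Theorem \ref{thm:ranks}]
Fix $m>n$. Call $(r_j)_{j\le m}$ \emph{compatible} with $(\E_j)_{j<m}$ if each $r_j$ with $j<m$ lists first the vertices that have children, in the order of their lowest-ranked child, and then the childless vertices. The partitions that define the lookdown are uniform, and so is the scrambling. Hence $((\E_j)_{j<m},(r_j)_{j\le m})$ is uniform over all compatible pairs with the prescribed litter sizes.

Given $(\E_j)_{j<m}$, a compatible ranking amounts to a free choice of $r_m$ and, for each $j<m$, of an ordering $\pi_j$ of the childless vertices of $V_j$. The number of choices does not depend on $(\E_j)_{j<m}$. This confirms that the scrambled graph has the law in Section \ref{sec:model}. It also shows that, conditioned on $\F_m$, the orderings $r_m,\pi_0,\dots,\pi_{m-1}$ are independent and uniform.

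Suppose $A\subset V_n$ has descendants in generation $j+1$. By compatibility, the parent of the lowest-ranked one is the lowest-ranked member of the clade of $A$ in generation $j$. Induction gives the following.
\begin{quote}
$(*)$ If $X_j(A)>0$, then the lowest-ranked vertex of $A$ is the ancestor of the lowest-ranked member of its clade in generation $j$.
\end{quote}
Apply $(*)$ to pairs. It shows that a vertex with a later extinction time has a lower rank. It also shows that the vertices with $\tau>m$ are ranked in the order in which their clades first appear in $r_m$. For $j\le m$, the members of the clade of $C_j$ in generation $j-1$ are childless, so $C_j$ is ranked by first appearance in $\pi_{j-1}$.

In a uniform ordering, disjoint sets of sizes $z_1,\dots,z_\ell$ first appear in the order $1,\dots,\ell$ with probability $\prod_iz_i/(z_i+\dots+z_\ell)$. So the theorem holds with $\F_m$ in place of $\F$, if $C_\infty$ is replaced by $\{v\colon\tau(v)>m\}$ with the weights $X_m(v)$. Now let $m\to\infty$. This last set equals $C_\infty$ for large $m$, each factor converges by Lemma \ref{lem:ratio}, and $\pr(r_n=r\mid\F_m)\to\pr(r_n=r\mid\F)$ by martingale convergence.
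\end{proof}

We record one more consequence of $(*)$ and the uniformity of $r_m$. If $A\subset B\subset V_n$, then on the event that $B$ survives,
\begin{equation}\label{eq:first}
\pr(\text{the lowest-ranked vertex of $B$ is in $A$}\mid\F)=\lim_{m\to\infty}\frac{X_m(A)}{X_m(B)}.
\end{equation}

\section{The exponential supermartingale}\label{sec:mart}

We treat clades and branching processes together. A \emph{size chain} $(Z_m)_{m\ge n}$ is either
\begin{itemize}[noitemsep]
\item the size $Z_m=X_m(A)$ of the clade of a fixed $A\subset V_n$, in which case we put $x_m=Z_m/X_m$, or
\item a branching process with offspring laws $(\xi_m)$ and a fixed value of $Z_n$, in which case we put $x_m=0$ and let $(\F_m)$ be its natural filtration.
\end{itemize}
In both cases $Z_{m+1}$ is the sum of $Z_m$ samples of $\xi_m$. They are drawn without replacement in the first case and independently in the second.

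\begin{lemma}\label{lem:step}
Let $\lambda_{m+1}>0$ and $\lambda_m=f_m(\lambda_{m+1})$. Put $M_j=e^{-\lambda_jZ_j}$ for $j=m,m+1$, and let
\[
\beta_m=\var(e^{-\lambda_{m+1}\xi_m}),\qquad d_m=M_m-\ev[M_{m+1}\mid\F_m],\qquad q_m=\ev[M_{m+1}^2\mid\F_m]-M_m^2.
\]
Then
\begin{equation}\label{eq:step}
0\le d_m\le\tfrac12Z_m\beta_m\qquad\text{and}\qquad Z_m\beta_m(M_m^2-2x_m)\le q_m\le Z_m\beta_m.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega_1,\dots,\omega_X$ be a uniform rearrangement of $X$ numbers in $[0,1]$, and let $p_j=\ev[\omega_1\cdots\omega_j]$. Since $p_1=X^{-1}\sum_i\omega_i$, for $1\le j<X$ we have
\[
p_1p_j-p_{j+1}=\frac jX\big(\ev[\omega_1^2\omega_2\cdots\omega_j]-p_{j+1}\big)=\frac j{2X}\,\ev[(\omega_1-\omega_{j+1})^2\omega_2\cdots\omega_j].
\]
This lies between $0$ and $j\var(\omega_1)/(X-1)$. Write $p_1^z-p_z=\sum_{j=1}^{z-1}p_1^{z-1-j}(p_1p_j-p_{j+1})$ and use $(z-1)/(X-1)\le z/X$. For $0\le z\le X$ we obtain
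\begin{equation}\label{eq:mac}
0\le p_1^z-p_z\le\frac z2\cdot\frac zX\,\var(\omega_1).
\end{equation}
The left inequality is Maclaurin's. For independent samples, $p_z=p_1^z$.

Let $z=Z_m$ and $w=e^{-\lambda_{m+1}\xi_m}$, so that $M_m=\ev[w]^z$. Applying \eqref{eq:mac} to $w$ gives the bounds on $d_m$. Since $\var(w^2)\le4\beta_m$, applying it to $w^2$ gives
\[
0\le\ev[w^2]^z-\ev[M_{m+1}^2\mid\F_m]\le2zx_m\beta_m.
\]
Finally $\ev[w^2]=\ev[w]^2+\beta_m\le1$, so $z\beta_mM_m^2\le\ev[w^2]^z-M_m^2\le z\beta_m$. These two estimates give the bounds on $q_m$.
\end{proof}

For a gauge $\lambda$, the process $M_m=e^{-\lambda_mZ_m}$ is therefore a bounded supermartingale. Hence
\[
W=\lim_{m\to\infty}\lambda_mZ_m\in[0,\infty]
\]
exists almost surely. Note that $Z_m\beta_m=\lambda_mZ_ms_m^\lambda$.

The next lemma concerns neutral models only. It deals with clades of positive frequency.

\begin{lemma}\label{lem:pop}
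For a gauge $\lambda$, put $a_m=\lambda_mX_m$. Recall $\sigma_m$ from \eqref{eq:sigma}.
\begin{enumerate}
\item We have $a_{m+1}\ge a_m(1+s_m^\lambda/4)$. In particular $(a_m)$ is non-decreasing, and if it is bounded then $\lambda$ is convergent.
\item If $\sum_m\sigma_m<\infty$, there is a gauge for which $(a_m)$ is bounded.
\item If $\sum_m\sigma_m=\infty$, then $x(v)\in\{0,1\}$ almost surely for every vertex $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mu=\ev[\xi_m]=X_{m+1}/X_m$ and $w=e^{-\lambda_{m+1}\xi_m}$. Then
\[
\frac{a_{m+1}-a_m}{X_m}=\mu\lambda_{m+1}-f_m(\lambda_{m+1})\ge2f_m(\lambda_{m+1}/2)-f_m(\lambda_{m+1})=\log\frac{\ev[w]}{\ev[\sqrt w]^2}.
\]
The right side is at least $\var(\sqrt w)/\ev[w]$, which is at least $\var(w)/4=\lambda_ms_m^\lambda/4$.

(ii) Choose $\theta\in(0,1]$ with $e\theta\sum_m\sigma_m\le1$. Fix $l$, put $\lambda_l=\theta/X_l$, and define $\lambda_m=f_m(\lambda_{m+1})$ for $m<l$. As in (i), $a_m\le a_{m+1}\le\theta$. The variable $y=\lambda_{m+1}(\mu-\xi_m)$ has mean zero and is at most $a_{m+1}/X_m\le1$. Since $e^y\le1+y+ey^2/2$ for $y\le1$,
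\[
a_m=a_{m+1}-X_m\log\ev[e^y]\ge a_{m+1}-\tfrac e2\theta^2\sigma_m.
\]
So $\theta/2\le a_m\le\theta$ for all $m\le l$. A subsequential limit as $l\to\infty$ is the required gauge.

(iii) Write $x_m=x_m(v)$. The variance formula for sampling without replacement gives $\var(x_{m+1}\mid\F_m)\ge\sigma_mx_m(1-x_m)$. Hence
\[
\ev[x_{m+1}(1-x_{m+1})]\le(1-\sigma_m)\,\ev[x_m(1-x_m)],
\]
and these expectations tend to $0$.
\end{proof}

\begin{proposition}\label{prop:div}
If $\pr(0<W<\infty)>0$ for some size chain, then $\lambda$ is convergent.
\end{proposition}

\begin{proof}
We may assume that $x_m\to0$ on $\{W<\infty\}$. This is trivial for a branching process. For a clade it holds if $a_m\to\infty$, because $x_m=\lambda_mZ_m/a_m$, and otherwise Lemma \ref{lem:pop}(i) already gives the result.

Since $d_m\ge0$ and $M_m\le1$,
\[
q_m+2d_m\ge q_m+2M_md_m=\ev[(M_{m+1}-M_m)^2\mid\F_m]\ge0.
\]
By telescoping, $\sum_m\ev[q_m+2d_m]\le3$. Hence $\sum_m\max(q_m,0)<\infty$ almost surely. On $\{0<W<\infty\}$, \eqref{eq:step} gives $q_m\ge\frac12We^{-2W}s_m^\lambda$ for all large $m$. So $t_\infty^\lambda<\infty$.
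\end{proof}

\begin{proposition}\label{prop:conv}
Let $\lambda$ be convergent and let $0<c\le C$. Start a size chain in generation $n$ with $\theta:=\lambda_nZ_n\in[c,C]$. Then $\pr(\theta/2\le W\le2\theta)\to1$ as $n\to\infty$, uniformly in the starting size.
\end{proposition}

\begin{proof}
Choose $\epsilon>0$ such that, for all $\theta\in[c,C]$ and $y\in[0,\infty]$, the bound $|e^{-y}-e^{-\theta}|\le\epsilon$ implies $\theta/2\le y\le2\theta$. Let $T=\inf\{m\colon|M_m-M_n|>\epsilon\}$. For $m<T$ we have $\lambda_mZ_m\le2C$, so by \eqref{eq:step},
\[
\ev[(M_{m+1}-M_n)^2\mid\F_m]-(M_m-M_n)^2=q_m+2M_nd_m\le2Z_m\beta_m\le4Cs_m^\lambda.
\]
Optional stopping gives $\epsilon^2\,\pr(T<\infty)\le4C\sum_{m\ge n}s_m^\lambda$, which tends to $0$.
\end{proof}

\begin{corollary}\label{cor:sets}
Let $\lambda$ be a convergent gauge of a neutral model, and let $N\ge1$. For each $n$ with $X_n\ge N$ there are disjoint, non-empty, deterministic sets $A_1,\dots,A_N\subset V_n$ and a number $\theta_n>0$ such that, as $n\to\infty$ along these generations,
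\[
\pr\big(\theta_n/2\le W_\lambda(A_i)\le2\theta_n\ \text{for all}\ i\le N\big)\to1.
\]
\end{corollary}

\begin{proof}
Take sets of size $z_n=\min(\lfloor X_n/N\rfloor,\lceil1/\lambda_n\rceil)$, and let $\theta_n=\lambda_nz_n$. By Lemma \ref{lem:pop}(i),
\[
\min(a_0/(2N),1)\le\theta_n\le1+\sup_m\lambda_m.
\]
So Proposition \ref{prop:conv} applies to each set.
\end{proof}

\section{Growth of clades}\label{sec:growth}

The main step is to produce a gauge from a tie. We begin with the negative dependence of clades.

\begin{lemma}\label{lem:neg}
Let $Z,Z'$ be the sizes of the clades of two fixed disjoint subsets of $V_n$. For bounded non-decreasing functions $F,G$ and $m\ge n$,
\[
\ev[F(Z_m)G(Z_m')]\le\ev[F(Z_m)]\,\ev[G(Z_m')].
\]
\end{lemma}

\begin{proof}
A uniform rearrangement of a finite list of numbers is negatively associated, which means that non-decreasing functions of disjoint sets of its coordinates have non-positive covariance \cite[Theorem 2.11]{JP}. Let $P_mF(z)$ be the expectation of $F$ at the sum of $z$ entries of $k_m$ sampled without replacement. Then
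\[
\ev[F(Z_{m+1})G(Z'_{m+1})\mid\F_m]\le P_mF(Z_m)\,P_mG(Z_m').
\]
Litter sizes are non-negative, so $P_mF$ and $P_mG$ are non-decreasing. The claim follows by induction on $m$.
\end{proof}

\begin{proposition}\label{prop:tie}
Let $Z$ be a size chain. Let $Z'$ be the size of a disjoint clade (if $Z$ is the size of a clade), an independent copy of $Z$ (if $Z$ is a branching process), or a deterministic positive sequence. Let $B$ be an event of positive probability, determined by $(Z,Z')$, on which $Z_m/Z_m'$ has a limit in $(0,\infty)$ and $x_m\to0$. Then there is a convergent gauge $\lambda$ such that
\[
\pr\big(B\cap\{0<\textstyle\lim_m\lambda_mZ_m<\infty\}\big)>0.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: concentration.} There are $\kappa>0$ and $n_1$ such that the event
\[
B_1=B\cap\{0<\kappa Z_m'\le Z_m\le2\kappa Z_m'\ \text{and}\ x_m\le1/20\ \text{for all}\ m\ge n_1\}
\]
has positive probability. By L\'evy's zero--one law, there are $n\ge n_1$ and a history of $(Z,Z')$ up to generation $n$, of positive probability, given which $B_1$ has probability at least $0.99$. Condition on this history for the rest of the proof. The pair is then a Markov chain started from a fixed state in generation $n$.

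For $m\ge n$, let $c_m$ be a median of $\kappa Z_m'$. It is positive because $\pr(Z'_m>0)\ge0.99$. By Lemma \ref{lem:neg} in the first case, and by independence in the other two,
\begin{align*}
\tfrac12\pr(Z_m>2c_m)&\le\pr(Z_m>2c_m,\ \kappa Z_m'\le c_m)\le0.01,\\
\tfrac12\pr(Z_m<c_m)&\le\pr(Z_m<c_m,\ \kappa Z_m'\ge c_m)\le0.01.
\end{align*}
Therefore
\begin{equation}\label{eq:conc}
\pr(c_m\le Z_m\le2c_m)\ge0.96\qquad\text{for all}\ m\ge n.
\end{equation}
Since $Z_m$ is an integer, this also gives $c_m\ge1/2$.

\smallskip\noindent\textbf{Step 2: a gauge of order $1/c_m$.} For $l\ge n$, put $\lambda^l_l=1/c_l$ and $\lambda^l_m=f_m(\lambda^l_{m+1})$ for $m<l$. We claim that
\begin{equation}\label{eq:two}
\tfrac14\le c_j\lambda^l_j\le3\qquad\text{for}\ n\le j\le l.
\end{equation}
Let $H$ be the event that $c_l\le Z_l\le2c_l$ and $x_m\le1/20$ for $j\le m\le l$. By \eqref{eq:conc} and the choice of $B_1$, we have $\pr(c_j\le Z_j\le2c_j,\ H)\ge0.91$. So there is $z\in[c_j,2c_j]$ with $\pr(H\mid Z_j=z)\ge0.91$. Start the chain from $Z_j=z$, and let $M_m=\exp(-\lambda^l_mZ_m)$ for $j\le m\le l$.

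By Lemma \ref{lem:step}, $M$ is a supermartingale. Thus
\[
e^{-z\lambda_j^l}\ge\ev[M_l]\ge0.91\,e^{-2}>e^{-3},
\]
which gives the upper bound in \eqref{eq:two}. For the lower bound, let $T$ be the first $m\ge j$ at which $M_m^2<2x_m$ or $m=l$. By Lemma \ref{lem:step}, $M^2$ stopped at $T$ is a submartingale. On $H$ we have $M_T^2\le\max(1/10,e^{-2})=e^{-2}$. Thus
\[
e^{-2z\lambda_j^l}\le\ev[M_T^2]\le0.09+e^{-2}<e^{-1}.
\]
So $z\lambda_j^l>1/2$, and \eqref{eq:two} follows because $z\le2c_j$.

Let $l\to\infty$ along a subsequence on which $\lambda_j^l$ converges for every $j\ge n$, and extend the limit to $j<n$ by the recursion. This gives a solution $\lambda$ of the recursion with $1/4\le c_j\lambda_j\le3$ for $j\ge n$. It is bounded, since $c_j\ge1/2$, so it is a gauge.

By \eqref{eq:conc}, $\pr(1/4\le\lambda_mZ_m\le6)\ge0.96$ for all $m\ge n$. As $\lambda_mZ_m\to W$ almost surely, $\pr(1/4\le W\le6)\ge0.96$. Hence $\lambda$ is convergent by Proposition \ref{prop:div}, and $\pr(B\cap\{1/4\le W\le6\})\ge0.95$.
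\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
The limits exist by Lemma \ref{lem:step}, and (i) is Proposition \ref{prop:div}. Since $W_\lambda(A)=\sum_{v\in A}W_\lambda(v)$, a normed set contains a normed vertex. So (ii) follows from Corollary \ref{cor:sets}.

Next we define $\G$. If $\lambda,\lambda'$ are gauges with $\lambda_0<\lambda_0'$, then $\lambda_m<\lambda_m'$ for all $m$. By concavity of $f_m$, the ratio $\lambda_m'/\lambda_m$ is non-decreasing in $m$. Call the two gauges equivalent if this ratio has a finite limit. Equivalent gauges norm the same vertices, and inequivalent gauges never norm the same vertex. So, for each vertex $v$, only countably many classes norm $v$ with positive probability. By (ii), every convergent gauge belongs to such a class for some $v$. Hence there are countably many classes of convergent gauges. Let $\G$ contain one convergent gauge from each.

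For (iii), two vertices normed by the same gauge are clearly tied. Conversely, fix distinct $u,v\in V_n$. Let $B$ be the event that they are tied, that $x(u)=0$, and that no $\lambda\in\G$ norms $u$. Proposition \ref{prop:tie} shows that $\pr(B)=0$. If instead $u,v$ are tied and $x(u)>0$, then $x(v)>0$ as well, so $0<x(u)<1$. If this has positive probability, then Lemma \ref{lem:pop} provides a convergent gauge for which $a_m$ has a finite positive limit. This gauge, and hence its representative in $\G$, norms every vertex of positive limiting frequency. In either case, a gauge that norms $u$ also norms $v$.

For (iv), let $B$ be the event that $X_m(v)/c_m$ has a limit in $(0,\infty)$. If $B\cap\{x(v)>0\}$ has positive probability, then $X_m/c_m$ has a finite positive limit. Otherwise, apply Proposition \ref{prop:tie} to $B\cap\{x(v)=0\}$ with $Z_m'=c_m$. For some $\lambda\in\G$, both $\lambda_mX_m(v)$ and $X_m(v)/c_m$ have finite positive limits on an event of positive probability. So $\lambda_mc_m$ has a finite positive limit.
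\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bp}]
Let $Z'$ be an independent copy of $Z$. The generating function of $Z_m$ is $G_m$, and $\int_0^1y^{N-1}\log(1/y)\,dy=N^{-2}$ for $N\ge1$. So, with $0/0=0$,
\[
D_m=\ev\left[\frac{Z_mZ_m'}{(Z_m+Z_m')^2}\right].
\]
The proof of Lemma \ref{lem:ratio} applies to $Z,Z'$, so the quantity inside the expectation converges almost surely. Its limit is positive exactly when both processes survive and $Z_m/Z_m'$ has a limit in $(0,\infty)$. By bounded convergence, $\lim_mD_m$ exists, and it is positive if and only if this event has positive probability. Thus (i) implies (ii) by independence, and (ii) implies (iii) by Proposition \ref{prop:tie}.

Suppose that $\lambda$ is a convergent gauge. By Proposition \ref{prop:conv}, for large $n$ the process started from $\lceil1/\lambda_n\rceil$ individuals in generation $n$ has $0<W<\infty$ with positive probability. Since $W$ is the sum of the identically distributed contributions of these individuals, the same is true for a single individual in generation $n$. Now $\pr(Z_n>0)>0$, and given $Z_n$ the contributions are independent. So with positive probability $Z_n>0$ and all of them are in $(0,\infty)$. This gives (i) with $c_m=1/\lambda_m$.
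\end{proof}

\section{Identifiability}\label{sec:ident}

\begin{proof}[Proof of Theorem \ref{thm:ident}]
The surviving vertices of $V_n$ occupy the lowest ranks. By \eqref{eq:first}, for two surviving vertices, the conditional probability given $\F$ that one precedes the other is in $\{0,1\}$ exactly when they are not tied. So (a) and (b) are equivalent.

By Theorem \ref{thm:growth}(ii) and (iii), (b) and (d) are equivalent, and ties occur almost surely when (d) fails. By Proposition \ref{prop:bp}, (d) and (e) are equivalent. Clearly (b) implies (c). It remains to suppose that there is a convergent gauge $\lambda$, and to show that $\rho_n^\infty\downarrow0$ and that (c) fails.

\head{The identification probability} By $(*)$, the genealogy and the ranks of the survivors in $V_{n+1}$ determine the ranks of the survivors in $V_n$. So $\rho_n^\infty$ is non-increasing.

Take $A_1,\dots,A_N$ as in Corollary \ref{cor:sets}, and consider the event appearing there. On this event, \eqref{eq:first} shows that each $A_i$ contains the lowest-ranked vertex of $A_1\cup\dots\cup A_N$ with conditional probability at most $4/N$. That vertex survives, so a correct guess of the ranks of the survivors identifies it. Hence $\lim_n\rho_n^\infty\le4/N$ for every $N$.

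\head{Rank two} By Theorem \ref{thm:growth}(ii), we can fix $n$ such that $V_n$ has three surviving vertices with positive probability. Then $X_l\ge3$ for all $l>n$. For each such $l$ there are distinct $u,v,w\in V_n$ such that the event
\[
J=\{X_l(u)\ge1,\ X_l(v)\ge1,\ X_l(w)\ge X_l/X_n\}\in\F_l
\]
has positive probability; one takes for $w$ a vertex with the largest clade in generation $l$.

Mark each $y\in V_l$ as \emph{small}, \emph{normed} or \emph{large}, according as $W_\lambda(y)$ is zero, in $(0,\infty)$, or infinite. The marks are determined by $(\E_j)_{j\ge l}$, so they are exchangeable and independent of $\F_l$. Apply Corollary \ref{cor:sets} with $N=2$. As $l\to\infty$, the probability that at least two vertices are normed tends to $1$, and the probability that a given vertex is large tends to $0$. By Markov's inequality, for large $l$ some marking with at least two normed vertices and at most $X_l/X_n$ large vertices has positive probability. By exchangeability, so does each of its rearrangements.

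On $J$, one of these rearrangements puts all large vertices in the clade of $w$, and a normed vertex in each of the clades of $u$ and $v$. So with positive probability, $\lambda$ norms $u$ and $v$, and no vertex of $V_n$ other than $w$ has $W_\lambda=\infty$. By \eqref{eq:first}, a vertex with $W_\lambda=\infty$ precedes those that are normed, and these precede the vertices with $W_\lambda=0$. On this event the vertex of rank $2$ is therefore normed, and so it is tied with $u$ or $v$. Thus (c) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
If $k_n$ has two zero entries, then by Theorem \ref{thm:ranks} the childless vertices of $V_n$ are ranked in uniform order, and $\rho_n\le1/2$. Suppose instead that no generation has two childless vertices. For finite $j$, the clade of each vertex of $C_j$ contains a childless vertex in generation $j-1$, so $|C_j|\le1$. The ranks of the vertices that die out are then determined by their extinction times, and $\rho_n=\rho_n^\infty$. Now apply Theorem \ref{thm:ident}.
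\end{proof}

\section{Asynchronous models}\label{sec:asyn}

\begin{proof}[Proof of Theorem \ref{thm:asyn}]
Call a generation \emph{active} if it has a litter of size greater than $1$. Stage $N$ has $2^{N-i(N)}$ active generations, and in each of them $2^N\le X_m<2^{N+1}$. The other generations contribute nothing to $\sum_m\sigma_m$ or to $t_\infty^\lambda$.

(i) An active generation of stage $N$ has $\sigma_m\le4^{i(N)-N}$, so the stage contributes at most $2^{i(N)-N}$ to $\sum_m\sigma_m$. If $i(N)\le N/2$ for all $N$, this sum is finite, and Lemma \ref{lem:pop} gives a convergent gauge.

Suppose instead that $i(N)>N/2$ for all $N$, and take two vertices at the start of stage $N_0$. The probability that either clade ever receives a litter of size greater than $1$ is at most
\[
\sum_{N\ge N_0}2^{N-i(N)}\cdot\frac2{2^N}\le\sum_{N\ge N_0}2^{1-N/2},
\]
which is less than $1$ for large $N_0$. On the complementary event both clades have size $1$ forever, and the vertices are tied. In both cases Theorem \ref{thm:ident} shows that the lookdown is not identifiable.

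(ii) Let $\lambda$ be a gauge, and let $\ell_N$ be its value at the start of stage $N$. Since $\xi_m\ge1$, the sequence $\lambda_m$ is non-increasing. Since $\lambda_mX_m$ is non-decreasing, we have $\ell_N2^N\ge2\lambda_0$, and $\ell_N/2\le\lambda_m\le\ell_N$ from the start to the end of stage $N$.

Put $y_N=\ell_N2^{i(N)}$, and consider the range $2^k\le N<2^{k+1}$. At its first element $i(N)=0$, so $y_N\le\lambda_0$. At its last element $i(N)=N-1$, so $y_N\ge\lambda_0$. Within the range, $y_{N+1}\le4y_N$. Hence each range contains an $N$ with $\lambda_0\le y_N\le4\lambda_0$. In an active generation of such a stage,
\[
s_m^\lambda=\frac1{\lambda_mX_m}\Big(1-\frac1{X_m}\Big)e^{-2\lambda_{m+1}}\big(1-e^{-\lambda_{m+1}2^{i(N)}}\big)^2\ge\frac{\gamma}{\ell_N2^{N+2}},
\]
where $\gamma=e^{-2\lambda_0}(1-e^{-\lambda_0/2})^2$. The stage therefore contributes at least $\gamma/(4y_N)\ge\gamma/(16\lambda_0)$ to $t^\lambda_\infty$. There are infinitely many such stages, so every gauge is divergent. There are no deaths, and the claims follow from Theorem \ref{thm:ident} and Corollary \ref{cor:all}.

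(iii) Let $i$ be the profile in (ii). Obtain $i'$ from $i$ by replacing each value greater than $N/2$ by $0$. Obtain $i''$ from $i$ by replacing each value at most $N/2$ by $N$. Let $k_n,k_n',k_n''$ be the corresponding litter sizes. Stage $N$ occupies the same generations and starts from the same population size in all three models, so for every $n$ either $k_n=k_n'$ or $k_n=k_n''$. If the functions $\phi_n$ existed, then by (i),
\[
\sum_n\phi_n(k_n)\le\sum_n\phi_n(k_n')+\sum_n\phi_n(k_n'')<\infty,
\]
contradicting (ii).
\end{proof}

\end{document}
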